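\documentclass[amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Traversable wormholes supported by a Maxwell field in $f(Q)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $f(Q)$ gravity admits traversable wormholes whose only source is an ordinary Maxwell field, so that the null, weak, dominant and strong energy conditions hold everywhere. The solutions satisfy all the metric and connection equations. They are smooth and geodesically complete, have two asymptotically flat ends of positive mass, and have $f_Q>0$ throughout. They exist for every sufficiently large throat radius $r_0$ in every model with a general relativistic limit and $f_{QQ}(0)<0$. For $f=Q+\alpha Q^2$ with $\alpha<0$, every $r_0>8\sqrt{|\alpha|}$ occurs, and $|f_Q-1|<28|\alpha|/r_0^2$. Conversely, with the same connection, no wormhole with $f_Q>0$ satisfies the null energy condition if $f$ is strictly convex or if the redshift function is constant. Under mild assumptions, no other static, spherically symmetric connection needs to be considered.
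\end{abstract}

\maketitle

\section{Introduction}

A wormhole joins two asymptotic regions through a throat. The earliest example, the Einstein--Rosen bridge \cite{ER}, cannot be crossed. Morris and Thorne \cite{MT} formulated the conditions for traversability and showed that, in general relativity (GR), they force the source to violate the null energy condition (NEC). It is therefore natural to ask whether a modified theory can hold a throat open with matter that obeys the energy conditions (ECs).

One candidate is $f(Q)$ gravity \cite{BHK}, in which the connection is flat and torsion-free and the Lagrangian is a function of the non-metricity scalar $Q$. The wormholes of Refs.~\cite{Ban,PRS,Gos} violate the NEC in some region. Rastgoo and Parsaei \cite{RP} took a constant redshift function and a power-law shape function, and found from plots that all four ECs hold for selected parameters in models such as $Q^2+BQ$ with $B>0$. Lu et al.\ \cite{Lu} reported a similar result for a pure power law.

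These results leave two difficulties. First, both papers use the scalar $Q$ of a connection that vanishes in spherical coordinates. For that connection an off-diagonal field equation forces $f_Q$ to be constant \cite{Zhao,DFHK}. Second, in the equations of Ref.~\cite{RP} the term $BQ$ contributes $-Br^{-2}\,db/dr$ to the energy density, where $b$ is the shape function. Thus $B>0$ corresponds to a negative Newton constant.

The closest work to ours is that of Ayuso et al.\ \cite{Ayuso}, who solve the complete system, connection equation included, for the Ellis--Bronnikov metric. They obtain two kinds of solution that obey the NEC everywhere. In the first, $Q$ is constant. The field equations then give $\rho+p=-2f_Qr_0^2/r^4$, so the NEC requires $f_Q\le0$. In the second, $f_{QQ}$ diverges at a finite value of $Q$. In Refs.~\cite{RP,Lu,Ayuso} the source is an anisotropic fluid read off from a prescribed metric.

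Here we prescribe the matter and solve for the geometry. We prove that a Maxwell field alone supports complete wormholes, with $f$ as simple as a quadratic polynomial and with $f_Q$ arbitrarily close to its GR value. We also prove a no-go theorem for the opposite sign of $f_{QQ}$. To our knowledge both results are new. The idea of opening the throat of an extremal charged black hole by a small correction is taken from Maldacena, Milekhin and Popov \cite{MMP}, who used negative Casimir energy. In our case the correction is the classical nonlinearity of $f$, and the proof is not perturbative.

Section~\ref{sec2} derives the field equations and justifies the choice of connection. Section~\ref{sec3} first treats the cases in which the ECs must fail, and then constructs the solutions that satisfy them. Section~\ref{sec4} contains our conclusions. Units are such that $c=8\pi G=1$.

\section{Basic formulation}\label{sec2}

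We use a radial coordinate $u\in\mathbb R$ that covers both sides of the throat,
\begin{equation}\label{metric}
ds^2=-N(u)^2dt^2+r(u)^2\left(du^2+d\theta^2+\sin^2\theta\,d\varphi^2\right).
\end{equation}
A prime denotes $d/du$, and we set
\begin{equation}
x=\frac{N'}{N},\qquad v=\frac{r'}{r},\qquad w=1-v .
\end{equation}
The redshift function is $\ln N$ and the shape function is $b=r(1-v^2)$. At a throat $v=0$ and $db/dr=1-2v'$, so the flaring-out condition is $v'>0$. By a \emph{wormhole} we mean a metric (\ref{metric}) with $N$ and $r$ smooth and positive, and with
\begin{equation}\label{ends}
v\to\pm1,\qquad x\to0,\qquad N\to N_\pm\in(0,\infty)\qquad (u\to\pm\infty).
\end{equation}

Let $\nabla$ be a flat, torsion-free connection. Put $Q_{\alpha\mu\nu}=\nabla_\alpha g_{\mu\nu}$, $Q_\alpha=Q_{\alpha\mu}{}^\mu$, $\tilde Q_\alpha=Q^\mu{}_{\alpha\mu}$, and
\begin{equation}
P^\alpha{}_{\mu\nu}=\tfrac14\left[-Q^\alpha{}_{\mu\nu}+2Q_{(\mu}{}^\alpha{}_{\nu)}+(Q^\alpha-\tilde Q^\alpha)g_{\mu\nu}-\delta^\alpha_{(\mu}Q_{\nu)}\right],\qquad Q=Q_{\alpha\mu\nu}P^{\alpha\mu\nu}.
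\end{equation}
The action is $\int(\frac12f(Q)+L_m)\sqrt{-g}\,d^4x$, where $L_m$ does not involve $\nabla$. With $F=f_Q$, the field equations are \cite{DFHK}
\begin{align}
FG_{\mu\nu}-\tfrac12(f-QF)g_{\mu\nu}+2P^\alpha{}_{\mu\nu}\partial_\alpha F&=T_{\mu\nu},\label{meq}\\
\nabla_\mu\nabla_\nu\left(\sqrt{-g}\,FP^{\mu\nu}{}_\alpha\right)&=0,\label{ceq}
\end{align}
where $G_{\mu\nu}$ is the Einstein tensor of the metric. The effective gravitational coupling is $1/F$. Throughout, $f$ is smooth and has a GR limit:
\begin{equation}\label{GR}
f(0)=0,\qquad f_Q(0)=1 .
\end{equation}
Our $Q$ has the opposite sign to that of Ref.~\cite{RP}. The model $D(-Q)^n+BQ$ of that paper reads $DQ^n-BQ$ here, and (\ref{GR}) selects $B=-1$.

We take the connection whose coefficients vanish in the isotropic Cartesian coordinates $(t,X^i)$, where $X^i=e^un^i$ and $n^i(\theta,\varphi)$ is the radial unit vector. This is the branch $I_1=0$ of Ref.~\cite{Dim}, where it was solved in vacuum for power-law $f$. These coordinates cover the whole wormhole, so the connection is smooth across the throat. The spatial metric is $e^{2\sigma}\delta_{ij}$, with $\sigma=\ln r-u$ and $\sigma'=-w$. Put $\chi=\sigma+\ln N$. Then $Q_k=\partial_k(2\chi+4\sigma)$, $\tilde Q_k=2\partial_k\sigma$, and
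\begin{equation}\label{P}
P^k{}_{tt}=g_{tt}\,\partial^k\sigma,\qquad P^k{}_{ti}=0,\qquad
P^k{}_{ij}=\tfrac12g_{ij}\,\partial^k\chi-\tfrac12\delta^k_{(i}\partial_{j)}\chi .
\end{equation}
Contraction gives
\begin{equation}\label{Q}
Q=\frac{2S}{r^2},\qquad S=w(w-2x).
\end{equation}

The $t$ component of (\ref{ceq}) is trivial. The left side of its $j$ component is $\frac14\partial_k(\partial_jY_k-\partial_kY_j)$, where $Y_j=Fe^\chi\partial_j\chi$. Since $F$ and $\chi$ depend only on $u$, $Y_j$ is a gradient. Hence the connection equation holds identically.

By (\ref{P}), the last term on the left of (\ref{meq}) has mixed components $r^{-2}F'\,{\rm diag}(-2w,0,x-w,x-w)$ in the coordinates $(t,u,\theta,\varphi)$. There is therefore no off-diagonal equation. Define
\begin{equation}\label{EW}
E=1-v^2-2xv,\qquad W=\tfrac12r^2(f-QF),
\end{equation}
and note the identities
\begin{equation}\label{id}
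E=2(w-x)-S,\qquad wE=w^2+vS .
\end{equation}
For $T^\mu{}_\nu={\rm diag}(-\rho,p,p_t,p_t)$, Eq.~(\ref{meq}) becomes
\begin{align}
r^2\rho&=F(1-v^2-2v')+2wF'+W,\label{rho}\\
r^2p&=-FE-W,\label{pr}\\
r^2p_t&=[F(x-w)]'+Fx^2-W.\label{pt}
\end{align}
In particular,
\begin{equation}\label{nec}
r^2(\rho+p)=2\left[(Fw)'+Fxv\right].
\end{equation}
The NEC requires $\rho+p\ge0$ and $\rho+p_t\ge0$. The weak condition adds $\rho\ge0$, and the strong condition adds $\rho+p+2p_t\ge0$ to the NEC. The dominant condition is $\rho\ge|p|$ and $\rho\ge|p_t|$.

The next statement shows that little is lost by our choice of connection. It is not needed for the existence theorem.

\medskip\noindent\textbf{Proposition.} \emph{Let a wormhole solve (\ref{meq}) and (\ref{ceq}) with diagonal $T^\mu{}_\nu$ and with a connection from either of the two static, spherically symmetric families of Ref.~\cite{DFHK}. Suppose that $rQ\to0$ at both ends and that $F$ is not constant on any interval. Then, after reversing $u$ if necessary, Eqs.~(\ref{Q}) and (\ref{rho})--(\ref{pt}) hold.}

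\smallskip\noindent\emph{Proof.} We use the reduction in Sec.~III of Ref.~\cite{Dim}. In the first family the $tu$ equation forces $F'=0$, which is excluded. The second family contains two constants, and the $tu$ equation leaves only the cases $c_1=c_2=0$ and $c_1c_2\ne0$. In both, a single connection function $\psi$, with $y=\psi'\ne0$, enters the field equations. In the gauge (\ref{metric}) the reduced Lagrangians, Eqs.~(35) and (36) of Ref.~\cite{Dim}, are
\begin{equation}
L=2NrF(1+v^2+2xv)+2NrF'\left(\kappa y+\frac hy\right)+Nr^3(f-QF),\qquad h=1-\frac{c_1c_2r^2}{2N^2}.
\end{equation}
Here $\kappa=1$ in the first case and $\kappa=-(c_2-2c_1)^2/(8c_1c_2)$ in the second. Matter does not affect the equations for $\psi$ and $Q$, which read
\begin{equation}\label{psi}
NrF'\left(\kappa-\frac h{y^2}\right)={\rm const},\qquad
\left[Nr\left(\kappa y+\frac hy\right)\right]'=Nr(1+v^2+2xv)-\tfrac12Nr^3Q .
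\end{equation}
Since $F\to1$ at both ends, $F'$ vanishes somewhere and the constant is zero. Since $F'\neq0$ on a dense set, $\kappa y^2=h$ everywhere.

If $c_1c_2\ne0$, this forces $\kappa\ne0$, and the square bracket in (\ref{psi}) grows like a nonzero multiple of $r^2$. But its derivative is $o(r^2)$, a contradiction. Hence $c_1=c_2=0$ and $y=\pm1$. Reversing $u$ changes the sign of $y$, and $y=1$ is the value for our connection. $\square$

\medskip
For real-analytic solutions with $rQ\to0$, the only case left out is $F\equiv1$. Then $r^2(\rho+p)=-2N(v/N)'$ for any connection, and the NEC fails because $v/N$ passes from negative to positive values.

\section{Wormhole solutions}\label{sec3}

By (\ref{ends}) and (\ref{Q}), $Q\to0$ at both ends of a wormhole. The function $A=Fw$ therefore satisfies
\begin{equation}\label{A}
A(-\infty)=2,\qquad A(+\infty)=0,
\end{equation}
while, by (\ref{nec}), the NEC requires
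\begin{equation}\label{Anec}
A'\ge-Fxv .
\end{equation}
We first describe two situations in which these are incompatible.

\subsection{Constant redshift function}\label{subA}

If $x=0$, then (\ref{Anec}) makes $A$ nondecreasing, which contradicts (\ref{A}). So a wormhole with constant redshift function violates the NEC for every shape function and every $f$ obeying (\ref{GR}). In particular, the metrics of Ref.~\cite{RP} cannot be rescued by using this connection with a positive Newton constant.

\subsection{Convex $f(Q)$}\label{subB}

\noindent\textbf{Theorem 1.} \emph{If $f_Q$ is strictly increasing, then every wormhole solution of (\ref{Q}) and (\ref{rho})--(\ref{pt}) with $F>0$ has $\rho+p<0$ somewhere.}

\smallskip\noindent\emph{Proof.} Assume that (\ref{Anec}) holds everywhere. We construct a curve in the $(r,A)$ plane that the solution cannot cross downwards.

Choose $u_2$ with $A(u_2)<1$. Then choose $u_1<u_2$ so negative that $A(u_1)>1$ and that $r_1=r(u_1)$ is the maximum of $r$ on $[u_1,u_2]$. The closure of the range of $Q$ is a compact interval containing $0$. Extend $f_Q$ from this interval to an increasing homeomorphism of $\mathbb R$, and let $\Theta$ be its inverse, so that $\Theta(1)=0$. By Peano's theorem we can solve
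\begin{equation}\label{barrier}
\frac ra\frac{da}{dr}=\frac{r^2\Theta(a)}4-\frac12,\qquad a(r_1)=1,
\end{equation}
towards smaller $r$. The right side is negative at $a=1$, so $a\ge1$ and $\Theta(a)\ge0$ for $r\le r_1$. It follows that $a\le\sqrt{r_1/r}$, and the solution extends to all of $(0,r_1]$.

We have $A>a(r)$ at $u_1$ and $A<a(r)$ at $u_2$. Let $u_3$ be the last point of $[u_1,u_2]$ where $A=a(r)$. On a short interval to its right, $0<A<a$. There $w>0$ and $Z=\ln(A/a)<0$. Equation (\ref{Q}) gives $x/w=\frac12-r^2Q/(4w^2)$, so (\ref{Anec}) and (\ref{barrier}) imply
\begin{equation}\label{Z}
Z'\ge\frac{r^2v}4\left(\frac Q{w^2}-\Theta(a)\right).
\end{equation}
There are three cases.
\begin{itemize}
\item If $v\le0$, then $w\ge1$ and $F=A/w<a$. Hence $Q<\Theta(a)$. Since $\Theta(a)\ge0$, also $Q/w^2\le\Theta(a)$, and $Z'\ge0$.
\item If $v>0$ and $F\ge a$, then $Q\ge\Theta(a)\ge0$ and $w<1$. Again $Z'\ge0$.
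\item If $v>0$ and $F<a$, then $w=A/F>e^Z$, so $0<v<|Z|$. The other factors in (\ref{Z}) are bounded near $u_3$. Hence $Z'\ge kZ$ for some constant $k>0$.
\end{itemize}
Since $Z<0$, the inequality $Z'\ge kZ$ holds in all three cases. Thus $e^{-ku}Z$ is nondecreasing. As $Z(u_3)=0$, this contradicts $Z<0$. $\square$

\subsection{Solutions that satisfy the energy conditions}\label{subC}

We now take $L_m=-\frac14\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$ and $\mathcal F=\sqrt2\,q\sin\theta\,d\theta\wedge d\varphi$, or its electric dual. This field solves the source-free Maxwell equations on every metric (\ref{metric}), and
\begin{equation}\label{max}
\rho=-p=p_t=\frac{q^2}{r^4}.
\end{equation}
All four ECs hold. It remains to show that this source produces a wormhole. Define two functions of $Q$,
\begin{equation}
\Delta=f_Q+2Qf_{QQ},\qquad \gamma=\frac f{Qf_Q}-1 .
\end{equation}
Both $f/Q$ and $\gamma$ extend smoothly to $Q=0$, with values $1$ and $0$. By (\ref{Q}) and (\ref{EW}), $W=\gamma FS$.

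\medskip\noindent\textbf{Theorem 2.} \emph{Let $r_0>0$ and $Q_*>0$. Suppose that on $I=[-14/r_0^2,\,Q_*]$ we have $\Delta>0$, and $f_{QQ}<0$ except possibly at $Q=0$. Suppose also that}
\begin{equation}\label{hyp}
r_0^2\,Q_*\left[1-\gamma(Q_*)\right]^2>6 .
\end{equation}
\emph{Then Eqs.~(\ref{meq}) and (\ref{ceq}), with the source (\ref{max}) and}
\begin{equation}\label{charge}
q^2=\tfrac12r_0^4\,f(2/r_0^2),
\end{equation}
\emph{have a smooth, geodesically complete wormhole solution. It has a single throat, of radius $r_0$, where the flaring-out condition holds. Everywhere $Q\in I$ and $F>0$. At the two ends,}
\begin{equation}\label{asym}
N^2=N_\pm^2\left[1-\frac{2M_\pm}r+O(r^{-2})\right],\qquad b=2M_\pm+O(r^{-1}),\qquad M_\pm>0 .
\end{equation}

\smallskip\noindent\emph{Proof.} By concavity, $F$ and $f/Q$ are decreasing on $I$, and $f\ge QF$, so $W\ge0$. For $Q>0$, the relation $d(2QF-f)/dQ=\Delta>0$ gives $QF\le f<2QF$. For $Q<0$ we have $1\le f/Q\le F$. Hence $F>0$ on $I$, and
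\begin{equation}\label{gam}
0\le\gamma<1\quad(Q\ge0),\qquad -1<\gamma\le0\quad(Q\le0).
\end{equation}

\smallskip\emph{Step 1: reduction to a dynamical system.} Put $z=q^2/r^2$, so that $Q=2zS/q^2$. With the source (\ref{max}), Eqs.~(\ref{rho})--(\ref{pt}) are equivalent to
\begin{equation}\label{sys}
z'=-2vz,\qquad (Fw)'=-Fxv,\qquad (Fx)'=z+W-Fx(x+v),
\end{equation}
together with the constraint
\begin{equation}\label{con}
z=FE+W .
\end{equation}
In terms of $\lambda=F'/F$, the last two equations in (\ref{sys}) are
\begin{equation}\label{sys2}
w'=-xv-\lambda w,\qquad x'=\frac{z+W}F-x(x+v)-\lambda x .
\end{equation}
They imply
\begin{equation}\label{Sp}
S'=2x^2-\frac{2w(z+W)}F-2\lambda S .
\end{equation}
Inserting this in $Q'=2(S'-2vS)/r^2$ and using $\lambda=f_{QQ}Q'/F$, we find
\begin{equation}\label{Qp}
Q'=-\frac{4FK}{r^2\Delta},\qquad \lambda=-\frac{4f_{QQ}K}{r^2\Delta},\qquad K=\frac{w(z+W)}F+vS-x^2 .
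\end{equation}
Conversely, if $\lambda$ is defined by (\ref{Qp}), then (\ref{sys2}) and $z'=-2vz$ give $F'/F=\lambda$. So (\ref{sys}) is a smooth autonomous system for $(z,x,w)$ on a neighborhood of the set where $Q\in I$, including the points with $z=0$.

The constraint is preserved. Indeed, (\ref{id}), (\ref{sys}) and (\ref{Sp}) give $(FE)'=-2v(z+W)+SF'$, while (\ref{EW}) gives $W'=2vW-SF'$. Hence $(z-FE-W)'=0$. When the constraint holds, (\ref{id}) also yields
\begin{equation}\label{K}
K=w^2-x^2+2S(v+\gamma w).
\end{equation}

\smallskip\emph{Step 2: the throat.} At $u=0$ take $r=r_0$, $N=1$, $x=0$ and $w=1$, and denote values there by a subscript $0$. Then $S_0=E_0=1$ and $Q_0=2/r_0^2$, which is smaller than $Q_*$ by (\ref{hyp}) and (\ref{gam}). The constraint reads $z_0=f(Q_0)/Q_0$, which is (\ref{charge}). In particular $0<z_0\le1$. Moreover,
\begin{equation}\label{flare}
v'(0)=\lambda_0=-\frac{4f_{QQ}(Q_0)\,(1+2\gamma_0)}{r_0^2\,\Delta_0}>0 .
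\end{equation}
This is the flaring-out condition.

We follow the solution in both directions for as long as $Q\in I$. By (\ref{sys}),
\begin{equation}\label{komar}
(NrFx)'=Nr(z+W)>0,
\end{equation}
so $x$ has the sign of $u$. Fix a small $\delta>0$ such that $v$ also has the sign of $u$ for $0<|u|\le\delta$. Then $A'=-Fxv$ gives $A(\delta)<F_0<A(-\delta)$.

\smallskip\emph{Step 3: the side $u>0$.} At a zero of $w$ the constraint would give $z=-2Fx<0$, so $w>0$. As long as $v\ge0$, we have $r\ge r_0$ and $S\le w^2\le1$. Hence $Q\le Q_0$ and $F\ge F_0$. Since $A$ is also nonincreasing,
\begin{equation}\label{right}
w=\frac AF\le\frac{A(\delta)}{F_0}<1\qquad(u\ge\delta).
\end{equation}
Thus $v$ never returns to zero, and it is bounded away from zero for $u\ge\delta$.

Suppose that $Q$ reaches $-14/r_0^2$. At the first such point $Q'\le0$, so $K\ge0$. There $s=-S\ge7$, and $x=\frac12(w+s/w)\ge\frac12(1+s)$ because $0<w\le1$. Equations (\ref{gam}) and (\ref{K}) then give
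\begin{equation}
K\le1-\tfrac14(1+s)^2+2s=\tfrac14(3+6s-s^2)<0,
\end{equation}
a contradiction. So $-14/r_0^2<Q\le Q_0$ on this side.

\smallskip\emph{Step 4: the side $u<0$.} We first observe that no point with $Q\in I$ that obeys (\ref{con}) can have
\begin{equation}\label{forbid}
w=1,\qquad x\le0,\qquad A>F_0,\qquad 0\le z<z_0 .
\end{equation}
At such a point $E=1$, $S\ge1$ and $F=A>F_0$, so $0\le Q<Q_0$. The constraint would give
\begin{equation}
z=F(1+\gamma S)\ge F(1+\gamma)=\frac fQ\ge\frac{f(Q_0)}{Q_0}=z_0,
\end{equation}
contrary to (\ref{forbid}). Now let $u$ decrease from $0$. As long as $v<0$, both $r$ and $A$ increase. A first return to $v=0$ would therefore satisfy (\ref{forbid}). Hence $v<0$ on this whole side, and so $S>w^2>1$ and $Q>0$.

Suppose that $Q$ reaches $Q_*$. At the first such point encountered, $Q'\le0$, so $K\ge0$. Write $w=\tau\sqrt S$ with $0<\tau<1$. Then $x=\sqrt S\,(\tau^2-1)/(2\tau)$, and by (\ref{K}) the inequality $K\ge0$ becomes
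\begin{equation}
8(1-\gamma)\sqrt S\,\tau^3\le3\tau^4+10\tau^2-1 .
\end{equation}
On the other hand,
\begin{equation}
8\sqrt3\,\tau^3-(3\tau^4+10\tau^2-1)=(\sqrt3\,\tau-1)^2(1+2\sqrt3\,\tau-\tau^2)\ge0 .
\end{equation}
Therefore $(1-\gamma)^2S\le3$, that is, $r^2Q_*[1-\gamma(Q_*)]^2\le6$. Since $r\ge r_0$, this contradicts (\ref{hyp}). So $0<Q<Q_*$ on this side.

\smallskip\emph{Step 5: global existence.} We have $0<z\le1$, and $F$ lies between two positive constants. For $u>0$, $w$ is bounded by Step 3. For $u<0$, Eqs.~(\ref{id}) and (\ref{con}) give
\begin{equation}
0<\frac{wz}F=w^2+S\left[1-(1-\gamma)w\right]\le S\left[2-(1-\gamma)w\right].
\end{equation}
Since $\max_I\gamma<1$, $w$ is bounded there too. On both sides $x$ and $v$ have the sign of $u$, so
\begin{equation}
\frac{d|Fx|}{d|u|}=z+W-F|x|(|x|+|v|)\le1+Fw(w+2|x|)-Fx^2 .
\end{equation}
The right side is negative for large $|x|$, so $x$ is bounded. The solution thus stays in a compact subset of the domain of the system, and it exists for all $u\in\mathbb R$.

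The closure of the part of the orbit with $u\le-\delta$ is compact. Its points obey (\ref{con}), and they have $x\le0$, $A\ge A(-\delta)>F_0$ and $0\le z\le z(-\delta)<z_0$. Since (\ref{forbid}) is impossible, none of them has $w=1$. Together with (\ref{right}), this gives $|v|\ge v_*>0$ for $|u|\ge\delta$.

\smallskip\emph{Step 6: the two ends.} It follows that $r\to\infty$ at both ends, and that the integral of $1/r$ from a point with $|u|\ge\delta$ to the corresponding end is at most $1/(v_*r)$. Since $S$ is bounded, $Q$, $F-1$, $\gamma$ and $W$ are $O(r^{-2})$. By (\ref{con}), so is $E$.

Put $\mu=rFx$. Then
\begin{equation}
\frac{d|\mu|}{d|u|}=r(z+W)-|x\mu| .
\end{equation}
The first term is $O(r^{-1})$, so $\mu$ is bounded and $x=O(r^{-1})$. Hence $N$ has finite positive limits $N_\pm$. Also $\mu'=O(r^{-1})$, so $\mu=\pm M_\pm+O(r^{-1})$ for constants $M_\pm$. These are positive by (\ref{komar}).

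The identity $v^2=1-2xv-E$ now gives first $v=\pm1+O(r^{-1})$ and then $v^2=1-2M_\pm/r+O(r^{-2})$. Finally, $d\ln N/dr=x/(vr)=M_\pm/r^2+O(r^{-3})$. This proves (\ref{ends}) and (\ref{asym}).

The spatial metric is complete because $r\ge r_0$. Along a geodesic with affine parameter $\xi$, the quantity $N^2dt/d\xi$ and the norm of the tangent are conserved. Since $N\ge1$, both $dt/d\xi$ and the spatial speed are bounded. Every geodesic is therefore complete. $\square$

\subsection{$f(Q)=Q+\alpha Q^2$ and other models}\label{subD}

For $f=Q+\alpha Q^2$ with $\alpha<0$ we have $\Delta=1-6|\alpha|Q$ and $\gamma=|\alpha|Q/(1-2|\alpha|Q)$. Thus $\Delta>0$ and $\gamma<\frac14$ for $Q<1/(6|\alpha|)$. Theorem 2 applies with any $Q_*$ strictly between $32/(3r_0^2)$ and $1/(6|\alpha|)$. We obtain a wormhole for every
\begin{equation}
r_0>8\sqrt{|\alpha|},
\end{equation}
and it satisfies
\begin{equation}\label{quad}
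q^2=r_0^2-2|\alpha|,\qquad |F-1|<\frac{28|\alpha|}{r_0^2},\qquad
\left.\frac{db}{dr}\right|_{r_0}=1-\frac{16|\alpha|r_0^2}{(r_0^2-4|\alpha|)(r_0^2-12|\alpha|)} .
\end{equation}
The solution is real-analytic, because the system (\ref{sys}) is, and it has $Q=O(r^{-2})$. Combining this with Theorem 1, the Proposition and the remark after it, we obtain a sharp criterion.

\medskip\noindent\textbf{Corollary.} \emph{For $f=Q+\alpha Q^2$, consider real-analytic wormhole solutions with a static, spherically symmetric connection, with $f_Q>0$, and with $rQ\to0$ at both ends. Such a solution obeying the NEC exists if and only if $\alpha<0$. In that case a Maxwell field suffices and all four ECs hold.}

\medskip
More generally, suppose that $f_{QQ}<0$ in a punctured neighborhood of $0$. Then Theorem 2 applies with $Q_*=7/r_0^2$ for all large $r_0$, and $F\to1$ uniformly as $r_0\to\infty$.

For the Born--Infeld model $f=\beta(j-1)$, with $j=\sqrt{1+2Q/\beta}$ and $\beta>0$, one finds $\Delta=j^{-3}$ and $Q(1-\gamma)^2=2\beta(j-1)/(j+1)$. Taking $Q_*$ large, we see that $\beta r_0^2>28$ is enough. Table~\ref{tab} collects these results.

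\begin{table}[h]
\begin{tabular}{|l|l|}
\hline
$f(Q)$ & Wormholes with $f_Q>0$\\ \hline
$Q+\alpha Q^n$, $n\ge2$ even, $\alpha>0$ & NEC violated for any source\\ \hline
$Q+\alpha Q^2$, $\alpha<0$ & Maxwell source, every $r_0>8\sqrt{|\alpha|}$\\ \hline
$Q+\alpha Q^n$, $n\ge2$ even, $\alpha<0$ & Maxwell source, every large $r_0$\\ \hline
$\beta(\sqrt{1+2Q/\beta}-1)$, $\beta>0$ & Maxwell source, every $r_0>\sqrt{28/\beta}$\\ \hline
any $f$ with $f_{QQ}(0)<0$ & Maxwell source, every large $r_0$\\ \hline
\end{tabular}
\caption{Consequences of Theorems 1 and 2 for models obeying (\ref{GR}). A Maxwell source satisfies all four ECs.}\label{tab}
\end{table}

We close this section with some physical properties of the solutions.

They are not fine-tuned. The two ends are the fixed points $(z,x,v)=(0,0,\pm1)$ of (\ref{sys}). Near them, $(z,x)$ are coordinates on the surface (\ref{con}), and the linearized system is triangular with eigenvalues $\mp2$ and $\mp1$. The orbit therefore runs from a source to a sink, and so do all nearby orbits on that surface.

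The charge is essential. At any throat the constraint reads $q^2/r_0^2=F+W$, and the right side is positive when $f$ is concave and $F>0$.

The two ends are inequivalent. As $u\to-\infty$ we have $Q\simeq8/r^2$, whereas $Q=O(r^{-4})$ as $u\to+\infty$. Some asymmetry is unavoidable, since at a throat (\ref{nec}) and the NEC require $F'\ge Fv'>0$.

For $f=Q$, the data of Step 2 give $r\equiv r_0$ and $N=\cosh u$. This is the $AdS_2\times S^2$ throat of an extremal charged black hole. Along it $Q=2(1-2\tanh u)/r_0^2$ decreases, so a concave $f$ supplies the required $F'>0$. Kanai, Maeda and Yoshida \cite{KMY} showed that higher-derivative corrections to Einstein--Maxwell theory cannot open this throat perturbatively. There is no conflict, because $Q$ involves the independent connection, which does not share the symmetries of $AdS_2$.

Finally, large wormholes are strongly redshifted. Equation (\ref{sys}) implies $[(F_0-A)/N]'=(F-F_0)N'/N^2$. Integrating over $u>0$ gives $F_0/N_+\le(\sup F-F_0)(1-1/N_+)$. In the quadratic model $\sup F\ge1$ and $\sup F-F_0\le32|\alpha|/r_0^2$, so
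\begin{equation}
\frac{N_+}{N(0)}\ge\frac{r_0^2}{32|\alpha|}.
\end{equation}
The redshift diverges as $\alpha\to0$, in agreement with the absence of such wormholes in GR.

\section{Concluding remarks}\label{sec4}

We have shown that $f(Q)$ gravity admits complete traversable wormholes satisfying all four ECs, with a positive gravitational coupling, a regular Lagrangian, and a smooth connection that solves its own field equation. The source is the standard Maxwell field. An arbitrarily small negative coefficient of $Q^2$ is enough, and the throat can be arbitrarily large. For a positive coefficient, no source obeying the NEC will do, within the class described in the Corollary.

These results have limits. The solutions are defined by an explicit initial value problem and are not given in closed form, and we do not claim that the bound $r_0>8\sqrt{|\alpha|}$ is optimal. Our no-go results extend to other connections only under the assumptions of the Proposition, so they do not cover the solutions with divergent $f_{QQ}$ of Ref.~\cite{Ayuso}. Lastly, $f_Q>0$ fixes the sign of the gravitational coupling but does not imply stability. The theory is known to suffer from strong coupling or ghosts on cosmological backgrounds \cite{Gomes}, and the perturbations of these wormholes remain to be studied.

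\end{document}
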